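# The Sample Complexity of Multiple Support Recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem of recovering $\ell$ disjoint supports of size $k$ in $\{1,\dots,d\}$ from unlabeled samples is studied. Each sample lives on one of the supports and is seen through $m<k$ random linear measurements. Ramesh, Murthy and Tyagi gave an upper bound of order $(k\ell/m)^4$, up to logarithms, on the number of samples needed. They left open the gap to the lower bound of order $(k/m)^2$. This paper shows that neither bound is tight. In the Gaussian model with $m^2\le k$, the sample complexity of exact recovery is of order
$$\frac{k^3\ell^2}{m^4}\log(k\ell)+\frac{k^2\ell^2}{m^2}\log d .$$
Once $m^2$ exceeds a constant multiple of $k\log\ell$, it is of order $(k^2\ell/m^2)\log d$. Matching bounds are also obtained for approximate recovery. For bounded $\ell$, the bounds match for all $4\le m\le k/2$, and a polynomial-time algorithm attains the rate of exact recovery even for subgaussian signals and matrices.

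## I. Introduction

### A. Problem statement

A signal with $k$ unknown nonzero entries cannot be reconstructed from $m<k$ linear measurements. Its support can still be learned if many signals share it, because the support determines the covariance of the measurements. In heterogeneous data there are several supports, and we are not told which sample uses which.

A *configuration* $\mathbf S=(S_1,\dots,S_\ell)$ is a list of disjoint $k$-element subsets of $[d]=\{1,\dots,d\}$. A sample is generated by drawing a hidden label $h$ uniformly from $[\ell]$ and setting
$$y=Ax,\qquad x=\operatorname{diag}(\mathbf 1_{S_h})\,w .\tag{1}$$
Here $A\in\mathbb R^{m\times d}$ and $w\in\mathbb R^d$ have independent $\mathcal N(0,1)$ entries. We observe $n$ independent copies of $(A,y)$. The distance between configurations is
$$\operatorname{dist}(\mathbf S,\mathbf S')=\min_{\sigma}\sum_{h=1}^{\ell}|S_h\setminus S'_{\sigma(h)}|,$$
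where $\sigma$ ranges over the permutations of $[\ell]$. For an integer $t\ge0$, let $n^*(t)$ be the least $n$ for which some estimator returns a configuration within distance $t$ of $\mathbf S$ with probability at least $3/4$, for every $\mathbf S$. Exact recovery is the case $t=0$.

This problem was introduced in [1]. We answer three questions about it:

1. How does $n^*(t)$ depend on $k,m,\ell,d$ and $t$?
2. When does hiding the labels increase the number of samples needed?
3. Can the optimal rate be attained in polynomial time?

### B. Related work

For a single support, Ramesh, Murthy and Tyagi [2] proved that the sample complexity is of order $(k/m)^2\log(k(d-k))$ when $(\log k)^2\le m<k/2$. Their lower bound is for Gaussian signals and matrices.

In [1], the same authors treated several supports in a subgaussian model that includes (1). Assume $(\log k\ell)^2\le m<k$ and $1/(k\ell)\le\varepsilon\le1/\ell$. Their Theorem 1 shows that
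$$O\Big(\max\Big\{\frac1\varepsilon\Big(\frac{k\ell}{m}\Big)^4(\log k)^4\log(k\ell),\ \frac{k^2\ell^2}{m^2}\log\big(k\ell(d-k\ell)\big)\Big\}\Big)\tag{2}$$
samples suffice, at constant failure probability, to make the total symmetric difference smaller than $\varepsilon k\ell^2$. They pose the gap between (2) and the single-support lower bound as an open problem. To our knowledge, neither side has been improved since.

Mixtures of sparse linear regressions [3] and sparse linear classifiers [4] also involve several unknown supports. In those models a fixed set of vectors is queried repeatedly, whereas in (1) the nonzero entries are redrawn for each sample. For Gaussian location mixtures with weak separation, the sample size is known to grow as the inverse square of the signal-to-noise ratio [5], [6]. A similar effect appears here.

Our proofs use several existing ideas.

- Given $A$ and $h$, model (1) is a Gaussian covariance model with multiplicative noise. Zhou, Jalali and Maleki [7] estimate the variance profile in such a model by maximizing the likelihood over a finite codebook and taking a union bound. We do this with the configurations as the codebook, and control the likelihood by Le Cam's Hellinger method [8].
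- Squared correlations between $y$ and the columns of $A$ are used in [1], [2]. The plan of first finding the union of the supports and then splitting it spectrally is from [1].
- Truncating a heavy-tailed matrix average is a standard device; see [9]. Projecting fresh data onto an estimated eigenspace goes back to [10], [11].

### C. Notations and definitions

Throughout the paper,
$$s=\frac{m^2}{k},\qquad \nu=m-1,\qquad \Lambda=\log\frac{d\ell}{t+1},\qquad \Lambda'=\log\frac{k\ell^2}{t+1}.$$
The union of the supports is $U$, and $\gamma$ is the standard Gaussian measure. Euclidean and operator norms are written $\|\cdot\|$, the Frobenius norm $\|\cdot\|_F$, and the $L^q$ norm of a random variable $\|\cdot\|_q$. The letters $c,C$ denote positive absolute constants that may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$. Logarithms are natural.

### D. Paper organization

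Section II explains the cubic rate informally. Section III derives the likelihood on which our estimator is based. Section IV states the main result, and Section V gives the polynomial-time algorithm. Section VI contains the proofs, and Section VII concludes.

## II. An illustrative example

This section is heuristic and is not used in the proofs. Let $\ell=2$ and $m^2\le k$, and define
$$u=\frac{A^Ty}{\|y\|},\qquad z_j=u_j^2-1 .$$
Each $z_j$ has variance of order one. Given the label, its mean is about $m/k$ on the active support and zero elsewhere. Averaging $z_j$ therefore finds $U$ from about $(k/m)^2\log d$ samples. These averages cannot separate $S_1$ from $S_2$, since they have the same expectation throughout $U$.

The separation is visible in products. The mean of $z_jz_{j'}$ is of order $m^2/k^2$ if $j$ and $j'$ share a support, and zero otherwise. Testing a single pair takes about $k^4/m^4$ samples, which is the order of (2).

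However, moving one index to the other support changes about $k$ such means, and the corresponding products are nearly uncorrelated. Together they carry information $k\cdot m^4/k^4$ per sample. This suggests the rate $k^3/m^4$. We have to show that this information can be extracted without knowing the other indices, and that the full data contain no more.

## III. Characterizing the likelihood function

The vector $u$ has an explicit density.

**Proposition 1.** *Suppose the active support is $S$. Then $u_{S^c}$ is standard Gaussian and independent of $u_S$. Moreover, $u_S=R\theta$, where $\theta$ is uniform on the unit sphere of $\mathbb R^S$ and $R^2\sim\chi^2_{k+\nu}$ is independent of $\theta$. Equivalently, the density of $u$ with respect to $\gamma$ is*
$$L_S(u)=\frac{\|u_S\|^{\nu}}{\int\|v_S\|^{\nu}\,d\gamma(v)} .$$

With the label hidden, the density of $u$ is
$$L_{\mathbf S}=\frac1\ell\sum_{h=1}^\ell L_{S_h}.$$
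The active support raises the mean of $\|u_S\|^2$ by $\nu$, while the standard deviation of this quantity is of order $\sqrt k$. Thus $s=m^2/k$ is the signal-to-noise ratio for identifying the label of one sample.

## IV. Support recovery from unlabeled samples

### A. The proposed recovery optimization

Let $u^{(1)},\dots,u^{(n)}$ be computed from the $n$ samples. We estimate the configuration by
$$\widehat{\mathbf S}\in\arg\max_{\mathbf S'}\ \sum_{i=1}^n\log\sum_{h=1}^{\ell}\big\|u^{(i)}_{S'_h}\big\|^{m-1}.\tag{3}$$
When $s$ is much larger than $\log\ell$, most labels can be inferred. In that range we use a two-stage estimator, described in Section VI-C.

### B. Main theoretical result

For $\beta>0$, define
$$N(\beta)=\frac{k^2\ell}{m^2}\left[\big(1+\ell e^{-\beta s}\big)\Lambda+\frac{\ell e^{-\beta s}}{s}\,\Lambda'\right].$$

**Theorem 1.** *There are absolute constants $c_0,c_1,C_1>0$ with the following property. If*
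$$\ell\ge2,\qquad \log\ell\le c_0k,\qquad 4\le m\le k/2,\qquad d\ge2k\ell,\qquad 0\le t\le c_0k\ell,$$
*then*
$$c_1N(C_1)\le n^*(t)\le C_1N(c_1).$$

The lower bound applies to all estimators that use the full data $(A,y)$. The constant in the exponent affects the order of $N$ only when $1\ll s\ll\log\ell$, which gives the following corollary.

**Corollary 1.** *Under the assumptions of Theorem 1:*

1. *If $m^2\le k$, then $n^*(t)\asymp \dfrac{k^3\ell^2}{m^4}\Lambda'+\dfrac{k^2\ell^2}{m^2}\Lambda$.*
2. *If $m^2\ge Ck\log\ell$, then $n^*(t)\asymp\dfrac{k^2\ell}{m^2}\Lambda$.*
3. *If $\ell$ is bounded, then for all $4\le m\le k/2$, with constants depending on the bound on $\ell$,*
$$n^*(t)\asymp\frac{k^3}{m^4}\log\frac{k}{t+1}+\frac{k^2}{m^2}\log\frac{d}{t+1}.$$

**Remark 1.** Take $\ell$ bounded and $t=0$. The second term in part 3 is the single-support rate of [2]. Hiding the labels therefore costs only a constant factor exactly when $m^2\gtrsim k\log k/\log d$. Below this level, doubling $m$ reduces the number of samples by a factor of order $2^4$, compared with $2^2$ above it.

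**Remark 2.** If $\ell$ is unbounded and $k\ll m^2\ll k\log\ell$, Theorem 1 is tight only up to the constant in the exponent. The two bounds then differ by a factor of at most $O(\ell)$.

**Remark 3.** In [1], an estimator may return disjoint sets of any size, and the error is the total symmetric difference. Replacing such an output by the nearest configuration changes the tolerance by at most a constant factor. Hence Theorem 1 also covers that formulation.

## V. Recovery algorithm

### A. Roadmap

Problem (3) is a search over exponentially many configurations. We now give a polynomial-time algorithm that does not need Gaussianity.

In this section, and in Lemma 6 and Section VI-E, we assume only the following. Given the label, the entries of $A$ and $w$ are independent and centered, with variance one and subgaussian norm at most $\psi$. This includes the model of [1] after normalization. Constants may depend on $\psi$.

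The algorithm uses the statistics
$$\zeta_j=\frac1{mk}\sum_{r\ne r'}A_{rj}A_{r'j}\,y_ry_{r'},\qquad j\in[d].$$
Because the terms $r=r'$ are omitted, the means of $\zeta_j$ and of $\zeta_j\zeta_{j'}$, $j\neq j'$, do not depend on the entry distributions.

### B. A spectral algorithm

Set
$$b=\frac{(m-1)(m^2+3m-2)}{mk^2},\qquad \mu=\frac{bk}{\ell},\qquad \sigma^2=k(\ell+s).$$
For a large constant $C$, let $n_1=\lceil Ck^2\ell^2/m^2\rceil$ and $n_2=\lceil C\sigma^2/\mu^2\rceil$. Every batch below consists of fresh samples.

**Algorithm 1.**

1. Take $\lceil C\log d\rceil$ batches of size $n_1$. Keep index $j$ if the batch mean of $\zeta_j$ exceeds $(m-1)/(2k\ell)$ in most batches. From now on, restrict $\zeta$ to the kept indices, and let $Z$ be $\zeta\zeta^T$ with its diagonal set to zero.
2. Take $n_3=n_2\lceil\log k\ell\rceil$ samples and put $\tau=\sigma\sqrt{n_3/\log k\ell}$. Let $M$ be $(\mu/k)I$ plus the sample mean of $Z\,\mathbf 1\{\|\zeta\|^2\le\tau\}$. Let $\widehat P$ project onto the top $\ell$ eigenvectors of $M$.
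3. Take $\lceil C\log k\ell\rceil$ batches of size $n_2$. For each batch, let $M'$ be $(\mu/k)I$ plus the batch mean of $Z$. Join $j$ and $j'$ if $\|\widehat PM'(e_j-e_{j'})\|\le0.6\,\mu/\sqrt k$ in most batches. Output the connected components.

**Theorem 2.** *Let $\ell\ge2$ and $2\le m\le k$. With probability at least $3/4$, Algorithm 1 recovers all supports exactly. It uses*
$$O\Big(\frac{k^3\ell^3}{m^4}\log(k\ell)+\frac{k^2\ell^2}{m^2}\log d\Big)$$
*samples and runs in polynomial time.*

The first term is smaller than that of (2) by a factor $\varepsilon^{-1}k\ell(\log k)^4$. The recovery is exact, and the condition $m\ge(\log k\ell)^2$ is no longer needed. For bounded $\ell$, Corollary 1 shows that the rate is optimal in the Gaussian model, and hence in the worst case over subgaussian models.

## VI. Proofs

### A. Preliminaries

Besides the Chernoff and Bernstein inequalities, we use the following known results.

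**Lemma 1.**

- **(a)** [12] Let $m\le k$. With probability at least $1-2e^{-x^2/2}$, all $m$ singular values of an $m\times k$ standard Gaussian matrix are within $\sqrt m+x$ of $\sqrt k$.
- **(b)** [13] A polynomial $f$ of degree at most $p$ in Gaussian variables satisfies $\|f\|_q\le(q-1)^{p/2}\|f\|_2$ for $q\ge2$.
- **(c)** [14] Let $\Theta$ be uniform on a finite metric space $\mathcal F$ whose balls of radius $\rho$ have at most $B$ points. Every $\mathcal F$-valued estimator is farther than $\rho$ from $\Theta$ with probability at least $1-\frac{I(\Theta;\text{data})+\log2}{\log(|\mathcal F|/B)}$.
- **(d)** [15] Independent centered symmetric $K\times K$ matrices with $\|X_i\|\le R$ and $K\ge2$ satisfy
$$\mathbb E\Big\|\sum X_i\Big\|\le C\sqrt{\Big\|\sum\mathbb EX_i^2\Big\|\log K}+CR\log K.$$
- **(e)** [16] Martingale differences satisfy $\|\sum D_r\|_4^2\le C\sum\|D_r\|_4^2$.
- **(f)** [17] Let $P$ be an orthogonal projection of rank $\ell$, and let $M$ be symmetric with $\|M-\mu P\|\le\delta<\mu/2$. The projection $\widehat P$ onto the top $\ell$ eigenvectors of $M$ satisfies $\|\widehat P-P\|\le\delta/(\mu-\delta)$.

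Lemmas 2–5 assume the hypotheses of Theorem 1, with $c_0$ sufficiently small. These hypotheses imply
$$k\ge\frac{\log2}{c_0},\qquad \frac{k\ell}{t+1}\ge\frac1{2c_0}.$$
Both quantities are therefore as large as we need, and $\Lambda\ge\Lambda'\ge\max\{1,\log\ell\}$.

**Lemma 2.** *Let $u$ have density $L_S$, and let $z_j=u_j^2-1$.*

- **(a)** *If $|J|=p$, then $\mathbb E\prod_{j\in J}z_j=b_p\mathbf 1\{J\subseteq S\}$, where $b_p=\prod_{i=0}^{p-1}\frac{\nu-2i}{k+2i}$.*
- **(b)** *If $\chi$ is a bounded function of $u$ that does not depend on $u_j$, then $\mathbb E\chi z_j=\nu\,\mathbb E\chi\theta_j^2$ for $j\in S$, and $\mathbb E\chi z_j=0$ for $j\notin S$.*
- **(c)** *We have $\mathbb E|z_j|^p\le C^pp!$. If $|B|\le k$ and $T(B)=\sum_{j\in B}z_j$, then*
$$\mathbb P\Big(\Big|T(B)-\frac{\nu|B\cap S|}{k}\Big|\ge\frac{\nu}{10}\Big)\le2e^{-cs}.$$
- **(d)** $\int L_S^2\,d\gamma\le e^s$.

*Proof.* For $j\notin S$, the variable $z_j$ is centered and independent of the other coordinates. For $j\in S$, we use Gaussian integration by parts:
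$$\int z_jF\,d\gamma=\int u_j\partial_jF\,d\gamma,\qquad u_j\partial_j\|u_S\|^\alpha=\alpha u_j^2\|u_S\|^{\alpha-2}.$$
One application gives (b). Applying it once for each $j\in J\subseteq S$ gives
$$\mathbb E\prod_{j\in J}z_j=\prod_{i<p}(\nu-2i)\cdot\mathbb E\prod_{j\in J}\theta_j^2 .$$
The last expectation equals $\prod_{i<p}(k+2i)^{-1}$, which proves (a).

For (c), write $R^2=V+V'$ with independent $V\sim\chi^2_k$ and $V'\sim\chi^2_\nu$. Then
$$\mathbb E\big[(1+\nu/k)V\mid R^2\big]=R^2,\qquad \sqrt{(1+\nu/k)V}\,\theta\sim\mathcal N\big(0,(1+\nu/k)I\big).$$
By Jensen's inequality, replacing $u_S$ by this Gaussian vector can only increase the expectation of a convex function of $(u_j^2)_j$. It leaves the means unchanged. Apply this to $|z_j|^p$ and to $e^{\lambda T(B)}$. Since $1+\nu/k\le3/2$, we get the moment bound and
$$\mathbb Ee^{\lambda(T(B)-\mathbb ET(B))}\le e^{C\lambda^2k}\qquad\text{for }|\lambda|\le c.$$
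The tail bound follows because $\nu\le k$.

For (d), the integral equals $\Gamma(k/2+\nu)\Gamma(k/2)/\Gamma(k/2+\nu/2)^2$. Its logarithm is a second difference of $\log\Gamma$ with step $\nu/2$. Since $(\log\Gamma)''(x)\le2/x$ for $x\ge1$, this is at most $\nu^2/k\le s$. ∎

**Lemma 3.** *Suppose $s\le s_0:=\max\{1,\log\ell\}$. Let $\mathbf S'$ have union $U'$, and put $D=\operatorname{dist}(\mathbf S,\mathbf S')$ and $D_0=|U'\setminus U|$. Then*
$$H^2:=\int\big(\sqrt{L_{\mathbf S}}-\sqrt{L_{\mathbf S'}}\big)^2d\gamma\ \ge\ c\,\frac{se^{cs}}{k\ell^2}\,(sD+D_0).$$

*Proof.* All norms in this proof are taken under $\gamma$. The $L_{S_h}$ are independent with mean one. Lemma 2(d) therefore gives
$$\|L_{\mathbf S}\|_2^2\le1+\frac{e^s-1}{\ell}\le2,$$
and the same holds for $\mathbf S'$.

For a $p$-element set $J$, define
$$a_J=\mathbf 1\{J\subseteq S_h\text{ for some }h\}-\mathbf 1\{J\subseteq S'_h\text{ for some }h\}.$$
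Let $E_p=\sum_Ja_J^2$ and $f=\sum_Ja_J\prod_{j\in J}z_j$. Orthogonality gives $\|f\|_2^2=2^pE_p$, so Lemma 1(b) gives $\|f\|_4^2\le18^pE_p$. By Lemma 2(a) and two applications of Cauchy–Schwarz,
$$\Big(\frac{b_pE_p}{\ell}\Big)^2=\Big(\int f(L_{\mathbf S}-L_{\mathbf S'})\,d\gamma\Big)^2\le2H^2\int f^2(L_{\mathbf S}+L_{\mathbf S'})\,d\gamma\le6H^2\|f\|_4^2 .$$
Hence
$$H^2\ge\frac{b_p^2E_p}{6\cdot18^p\,\ell^2}.\tag{4}$$
For $p=1$ we have $E_1=2D_0$, so
$$H^2\ge\frac{csD_0}{k\ell^2}.\tag{5}$$

Now let $p\ge2$, and put $o_h=\max_{h'}|S_h\cap S'_{h'}|$. The supports with $o_h>k/2$ have distinct best matches. Extend these matches to a permutation. Each remaining support contributes at most $k\le2(k-o_h)$ to the distance, so $D\le2\sum_h(k-o_h)$.

A uniformly random pair in $S_h$ fails to lie in a common support of $\mathbf S'$ with probability at least $(k-o_h)/k$. The same then holds for a uniformly random $p$-subset of $S_h$. Thus
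$$E_p\ge\binom kp\frac{D}{2k}\ge\Big(\frac kp\Big)^p\frac D{2k}.$$
If $p-1\le\nu/3$, then $b_p\ge(m/8k)^p$, and (4) gives
$$H^2\ge\frac{D}{12k\ell^2}\Big(\frac{s}{1152p}\Big)^p .$$
Take $p=\max\{2,\lfloor s/3200\rfloor\}$, which is admissible because $m\ge4$ and $s\le m$. The last factor is $(s/2304)^2$ if $s<6400$, and it is at least $e^{s/6400}$ otherwise. In both cases,
$$H^2\ge\frac{cs^2e^{cs}D}{k\ell^2}.\tag{6}$$
For $s\ge1$, the lemma follows from (6) and $D_0\le D$. For $s\le1$, average (5) and (6). ∎

For the lower bound, let $\rho(\Sigma)$ be the ratio of the $\mathcal N(0,\Sigma)$ density to the $\mathcal N(0,I_m)$ density, evaluated at $W\sim\mathcal N(0,I_m)$. Fix $\eta=1/100$.

**Lemma 4.** *Let $\Sigma=I+E$ with $\|E\|\le\eta$. For symmetric $B,B'$, the function $\rho$ and its derivatives in $\Sigma$ satisfy*
$$\|\rho(\Sigma)^{-1}\|_2\le e^{C\|E\|_F^2},\qquad \|\partial_B\rho(\Sigma)\|_4\le Ce^{C\|E\|_F^2}\|B\|_F,$$
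$$\|\partial_B\partial_{B'}\rho(\Sigma)\|_4\le Ce^{C\|E\|_F^2}\|B\|_F\|B'\|_F .$$

*Proof.* Let $e_i$ be the eigenvalues of $E$. For $|\alpha|\le8$,
$$\mathbb E\rho^\alpha=\prod_i(1+e_i)^{(1-\alpha)/2}\big(1+(1-\alpha)e_i\big)^{-1/2}\le e^{C\|E\|_F^2},$$
because the terms linear in $e_i$ cancel in the logarithm. Also,
$$\partial_B\log\rho=\tfrac12\big(W^T\Sigma^{-1}B\Sigma^{-1}W-\operatorname{tr}\Sigma^{-1}B\big),$$
$$\partial_B\partial_{B'}\log\rho=\tfrac12\operatorname{tr}(\Sigma^{-1}B\Sigma^{-1}B')-W^T\Sigma^{-1}B\Sigma^{-1}B'\Sigma^{-1}W .$$
The first expression has mean at most $C\|E\|_F\|B\|_F$ in absolute value and variance at most $C\|B\|_F^2$. The second has $L^2$ norm at most $C\|B\|_F\|B'\|_F$. Both are quadratic in $W$, so Lemma 1(b) bounds their $L^{16}$ norms by constant multiples of their $L^2$ norms. Now apply Hölder's inequality to
$$\partial_B\rho=\rho\,\partial_B\log\rho,\qquad \partial_B\partial_{B'}\rho=\rho\big(\partial_B\log\rho\;\partial_{B'}\log\rho+\partial_B\partial_{B'}\log\rho\big).\qquad∎$$

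A *replacement* substitutes an index outside $U$ for one element of one support. An *exchange* swaps two elements that belong to different supports. Let $P_{\mathbf S}$ be the law of one full observation $(A,y)$.

**Lemma 5.** *For an absolute constant $C_2\ge1$, put*
$$\kappa_0=\frac{C_2s}{k\ell}\min\Big\{1,\frac{e^{C_2s}}{\ell}\Big\},\qquad \kappa_1=\frac{C_2s}{k\ell}\min\Big\{1,\frac{se^{C_2s}}{\ell}\Big\}.$$
*If $\mathbf S$ and $\mathbf S'$ differ by one replacement, then $\mathrm{KL}(P_{\mathbf S}\|P_{\mathbf S'})\le\kappa_0$. If they differ by $D$ exchanges involving $2D$ distinct supports, then $\mathrm{KL}(P_{\mathbf S}\|P_{\mathbf S'})\le D\kappa_1$.*

*Proof.* Set $D=1$ for a replacement. Given $A$, the vector $y/\sqrt k$ is a uniform mixture of centered Gaussians. Their covariances are $\Sigma_h=A_{S_h}A_{S_h}^T/k$ under $\mathbf S$, and $\Sigma'_h$, defined in the same way, under $\mathbf S'$. Let $\mathrm{KL}_A$ be the conditional divergence. Its expectation is the quantity to be bounded.

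*Step 1: the bound with known labels.* For a changed support, write
$$\Sigma_h=G_h+\alpha,\qquad\Sigma_h'=G_h+\alpha',\qquad\alpha=aa^T/k,\qquad\alpha'=a'a'^T/k.$$
Here $G_h$ comes from the $k-1$ common columns, and $a,a'$ are the two other columns. The divergence between the two components is at most their symmetrized divergence, which equals
$$\tfrac12\operatorname{tr}\big[(\alpha-\alpha')\Sigma_h'^{-1}(\alpha-\alpha')\Sigma_h^{-1}\big].$$
Both inverses are dominated by $G_h^{-1}$, so this is at most $(\operatorname{tr}G_h^{-1}\alpha)^2+(\operatorname{tr}G_h^{-1}\alpha')^2$.

Each trace is distributed as a ratio of independent $\chi^2_m$ and $\chi^2_{k-m}$ variables. Since $m\le k/2$ and $k$ is large, its fourth moment is at most $C(m/k)^4$. Convexity of the divergence gives
$$\|\mathrm{KL}_A\|_2\le\frac{CD}{\ell}\cdot\frac{m^2}{k^2}=\frac{CDs}{k\ell}.\tag{7}$$
This proves the bounds with $1$ in place of the minimum. If $s\ge s_0$, both minima equal $1$. We may therefore assume $s\le s_0\le2c_0k$, so that $m/k\le\sqrt{2c_0}$.

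*Step 2: a good event.* Let $\mathcal G$ be the event that all $\Sigma_h$ and $\Sigma'_h$ are within $\eta$ of $I$ in operator norm. For small $c_0$, Lemma 1(a) gives
$$\mathbb P(\mathcal G^c)\le4\ell e^{-ck}\le(k\ell)^{-2}.$$
By (7), the contribution of $\mathcal G^c$ is at most $CDs/(k^2\ell^2)$. This is within both claimed bounds, since $1/k\le\min\{1,s\}$.

For any four of the covariance matrices, let $F$ be the largest value of $\|\Sigma-I\|_F^2$. By Lemma 1(a), there is a random variable $\xi\ge0$ with $\mathbb P(\xi>x)\le8e^{-x^2/2}$ such that, on $\mathcal G$, each of the four satisfies $\|\Sigma-I\|\le3(\sqrt m+\xi)/\sqrt k$. Hence $F\le18s+18(m/k)\xi^2$ on $\mathcal G$. Since $m/k$ is small and at most $s$,
$$\|\mathbf 1_{\mathcal G}e^{CF}\|_{12}\le C'e^{C's},\qquad \|\mathbf 1_{\mathcal G}\sqrt F\|_{12}\le C'\sqrt s .\tag{8}$$
Here $C$ is the constant supplied by Lemma 4, and $c_0$ is chosen after $C$. Chi-square moments also give
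$$\big\|\,\|\alpha-\alpha'\|_F\big\|_{12}\le\frac{Cm}{k}=C\sqrt{s/k}.\tag{9}$$

*Step 3: reduction to a difference of densities.* Put $q=\ell^{-1}\sum_h\rho(\Sigma_h)$ and $q'=\ell^{-1}\sum_h\rho(\Sigma_h')$. From now on, norms are taken jointly over the independent variables $A$ and $W$. Since $\mathrm{KL}\le\chi^2$,
$$\mathbb E\,\mathbf 1_{\mathcal G}\mathrm{KL}_A\le\mathbb E\,\mathbf 1_{\mathcal G}\frac{(q-q')^2}{q'}\le\|\mathbf 1_{\mathcal G}(q-q')\|_4^2\,\|\mathbf 1_{\mathcal G}/q'\|_2 .$$
By Jensen's inequality, $q'^{-2}\le\ell^{-1}\sum_h\rho(\Sigma'_h)^{-2}$. Lemma 4 and (8) then give
$$\mathbb E\,\mathbf 1_{\mathcal G}\mathrm{KL}_A\le Ce^{Cs}\|\mathbf 1_{\mathcal G}(q-q')\|_4^2 .\tag{10}$$

*Step 4: replacements.* Here $\ell(q-q')=\rho(G_h+\alpha)-\rho(G_h+\alpha')$. Integrate the first-derivative bound of Lemma 4 along the segment between the two matrices. By (8), (9) and Hölder's inequality,
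$$\|\mathbf 1_{\mathcal G}(q-q')\|_4\le\frac{Ce^{Cs}}{\ell}\sqrt{s/k}.$$
Together with (10), this gives the bound $\kappa_0$.

*Step 5: exchanges.* Now $\ell(q-q')=\sum_{i=1}^D\Delta_i$. An exchange between supports $h$ and $h'$ contributes
$$\Delta_i=\rho(G_h+\alpha)-\rho(G_h+\alpha')-\rho(G_{h'}+\alpha)+\rho(G_{h'}+\alpha').$$
This is a mixed second difference over a parallelogram with sides $\alpha-\alpha'$ and $G_h-G_{h'}$. Its corners are $\Sigma_h,\Sigma_h',\Sigma'_{h'},\Sigma_{h'}$.

On $\mathcal G$, convexity of norms shows that the whole parallelogram satisfies $\|\Sigma-I\|\le\eta$ and $\|\Sigma-I\|_F^2\le F$. Also, $\|G_h-G_{h'}\|_F\le2\sqrt F$. The second-derivative bound of Lemma 4, together with (8) and (9), yields
$$\|\mathbf 1_{\mathcal G}\Delta_i\|_4\le Ce^{Cs}\sqrt{s/k}\,\sqrt s .$$

Swapping the two columns of exchange $i$ changes the sign of $\Delta_i$. It preserves the law of $A$, the event $\mathcal G$ and every other $\Delta_{i'}$. We may therefore insert independent random signs and average over them, which gives
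$$\mathbb E\mathbf 1_{\mathcal G}\Big(\sum_i\Delta_i\Big)^4\le3\,\mathbb E\mathbf 1_{\mathcal G}\Big(\sum_i\Delta_i^2\Big)^2.$$
Consequently,
$$\|\mathbf 1_{\mathcal G}(q-q')\|_4^2\le\frac{\sqrt3}{\ell^2}\sum_i\|\mathbf 1_{\mathcal G}\Delta_i\|_4^2\le\frac{CDs^2e^{Cs}}{k\ell^2}.$$
Together with (10), this gives the bound $D\kappa_1$. ∎

**Lemma 6.** *Assume the setting of Theorem 2, and condition on the active support $S$. For $j\ne j'$ and $v\in\mathbb R^d$,*
$$\mathbb E\zeta_j=\frac{m-1}{k}\mathbf 1\{j\in S\},\qquad \mathbb E\zeta_j\zeta_{j'}=b\,\mathbf 1\{j,j'\in S\},$$
$$\|\langle v,\zeta\rangle\|_4\le C\Big(\|v\|+\frac mk|\langle v,\mathbf 1_S\rangle|\Big).$$

*Proof.* Condition also on $x$. The vectors $\xi_r=y_r(A_{rj})_{j\in[d]}$, $r\in[m]$, are then independent, and
$$\zeta_j=\frac1{mk}\sum_{r\ne r'}\xi_{rj}\xi_{r'j},\qquad\mathbb E\xi_{rj}=x_j,\qquad\mathbb E\xi_{rj}\xi_{rj'}=2x_jx_{j'}.$$
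This gives the first formula after averaging over $x$.

For the second formula, sort the two ordered pairs of rows according to whether they share zero, one or two rows. The conditional mean of $\zeta_j\zeta_{j'}$ is
$$\frac{m(m-1)}{m^2k^2}\big[(m-2)(m-3)+8(m-2)+8\big]x_j^2x_{j'}^2=b\,x_j^2x_{j'}^2 .$$
Now average over $x$.

For the moment bound, put $V=\operatorname{diag}(v)$ and $\bar\xi_r=\xi_r-x$. Then
$$mk\langle v,\zeta\rangle=m(m-1)x^TVx+2(m-1)\sum_r\langle Vx,\bar\xi_r\rangle+2\sum_{r'}\Big\langle\sum_{r<r'}V\bar\xi_r,\ \bar\xi_{r'}\Big\rangle.\tag{11}$$
Given $x$, a linear form $\langle g,\bar\xi_r\rangle$ is a centered product of two subgaussian linear forms. Hence $\|\langle g,\bar\xi_r\rangle\|_4\le C\|g\|\|x\|$. By Lemma 1(e), the first sum in (11) has conditional $L^4$ norm at most $C\sqrt m\|Vx\|\|x\|$. The same lemma gives
$$\Big\|\,\Big\|\sum_{r<r'}V\bar\xi_r\Big\|^2\Big\|_2\le\sum_jv_j^2\Big\|\sum_{r<r'}\bar\xi_{rj}\Big\|_4^2\le Cm\|v\|^2\|x\|^2 .$$
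The last sum in (11) is a sum of martingale differences. Its conditional $L^4$ norm is therefore at most $Cm\|v\|\|x\|^2$.

Finally, average over $x$ using
$$\big\|\|x\|\big\|_8\le C\sqrt k,\qquad\big\|\|Vx\|\big\|_8\le C\|v\|,\qquad\|x^TVx-\langle v,\mathbf 1_S\rangle\|_4\le C\|v\|.$$
Dividing by $mk$ and using $m\le k$ proves the claim. ∎

### B. Proof of Proposition 1

The columns outside $S$ are independent of $(A_S,y)$. Hence $u_{S^c}$ is standard Gaussian and independent of $u_S$.

Let $\omega=w_S/\|w_S\|$ and $g=A_S\omega$, so that $y/\|y\|=g/\|g\|$. Given $\omega$, the vector $g$ is standard Gaussian and independent of $A_S(I-\omega\omega^T)$. Therefore
$$u_S=\|g\|\,\omega+\xi,$$
where, given $(\omega,g)$, the vector $\xi$ is standard Gaussian on $\omega^\perp$. It follows that $\|u_S\|^2\sim\chi^2_{m+k-1}$. The law of $u_S$ is rotation invariant because $\omega$ is uniform. Dividing the $\chi_{k+\nu}$ density by the $\chi_k$ density gives the formula for $L_S$. ∎

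### C. Proof of Theorem 1: upper bound

Let $K_0$ be a large absolute constant, fixed in Case II.

**Case I: $s\le s_0$.** We use estimator (3). By Markov's inequality for the square root of the likelihood ratio, a fixed $\mathbf S'$ has likelihood at least that of $\mathbf S$ with probability at most
$$(1-H^2/2)^n\le e^{-nH^2/2}.$$

Next we count, up to relabeling, the candidates with given $D\ge t+1$ and $D_0\le D$. Such a candidate is determined by:

- the $D$ elements that leave their supports;
- the $D_0$ elements of $U'\setminus U$;
- the new label, or absence of a label, of each of these elements.

The logarithm of the number of candidates is thus at most
$$D\log\frac{ek\ell}{D}+D_0\log\frac{ed}{D_0}+2D\log(\ell+1)\le7D\Lambda'+D_0\Lambda .$$
Here we used $D_0\log(eD/D_0)\le D$, with the terms in $D_0$ read as zero when $D_0=0$.

Suppose
$$n\ge C\,\frac{k\ell^2}{s}\,e^{-cs}\Big(\Lambda+\frac{\Lambda'}s\Big),\tag{12}$$
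where $c$ is the constant in the exponent of Lemma 3. For large $C$, that lemma gives $nH^2/2\ge10(D\Lambda'+D_0\Lambda)$. The failure probability is then at most $\sum_{D\ge1}(D+1)e^{-3D}<1/4$. Since $k\ell/s=k^2\ell/m^2$, the right side of (12) is at most $CN(c)$.

**Case II: $s\ge K_0\log\ell$.** Let $\epsilon=2e^{-cs}$ be the bound in Lemma 2(c). Choose $K_0$ so that
$$\epsilon\le10^{-4}/\ell,\qquad 2e\ell\epsilon\le e^{-cs/2}.$$
We use two independent groups of $n=\lceil Ck\ell\Lambda/s\rceil$ samples.

*Stage 1.* Call a $k$-set $B$ *popular* if $T(B)\ge0.9\nu$ for at least $n/(2\ell)$ samples of the first group.

A sample has $T(S_h)\ge0.9\nu$ with probability at least $0.9/\ell$. Hence all true supports are popular, except with probability $\ell e^{-cn/\ell}$.

If $|B\cap S_h|\le0.8k$ for all $h$, then a sample has $T(B)\ge0.9\nu$ with probability at most $\epsilon$. Such a set is popular with probability at most
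$$(2e\ell\epsilon)^{n/(2\ell)}\le e^{-csn/(4\ell)}.$$
There are at most $(ed/k)^k\le e^{k\Lambda}$ sets $B$. For large $C$, with probability at least $0.9$, every true support is popular and every popular set shares more than $0.8k$ elements with some true support.

On this event, two popular sets near the same support share more than $0.6k$ elements. Two popular sets near different supports share fewer than $0.4k$. Choose a maximal family of popular sets with pairwise intersections of size at most $k/2$. It contains exactly one set near each support. After relabeling, we obtain $B_1,\dots,B_\ell$ with $|B_h\cap S_h|>0.8k$.

*Stage 2.* Condition on these sets, and fix $h$ and $j$. For a sample of the second group, put
$$\chi=\mathbf 1\{T(B_h\setminus\{j\})\ge\nu/2\}.$$
By Lemma 2(c), $\chi$ differs from the indicator of label $h$ with conditional probability at most $\epsilon$, whatever the label.

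Since $\mathbb E\theta_j^2=1/k$ and $\mathbb E\theta_j^4\le3/k^2$, Lemma 2(b) and Cauchy–Schwarz give
$$\mathbb E\chi z_j\ge\frac{0.9\nu}{k\ell}\quad(j\in S_h),\qquad 0\le\mathbb E\chi z_j\le\frac{0.1\nu}{k\ell}\quad(j\notin S_h).$$
For any label other than $h$ whose support does not contain $j$, the variables $\chi$ and $z_j$ are independent and $\mathbb E\chi\le\epsilon$. At most two labels remain. Lemma 2(c) therefore gives
$$\mathbb E(\chi|z_j|)^p\le\frac{2+\ell\epsilon}{\ell}\,C^pp!\,.$$

Put $j$ in $\widetilde S_h$ if the sample mean of $\chi z_j$ is at least $\nu/(2k\ell)$. By Bernstein's inequality, this decision is wrong with probability at most
$$2e^{-cns/(k\ell)}\le\frac{t+1}{100\,d\ell}.$$
By Markov's inequality, $\sum_h|\widetilde S_h\triangle S_h|<t+1$ with probability at least $0.99$.

Output a configuration that minimizes the total symmetric difference to $(\widetilde S_h)_h$. Its total symmetric difference to $\mathbf S$ is less than $2(t+1)$, so its distance to $\mathbf S$ is at most $t$. The number of samples used is at most $CN(c)$.

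**Case III: $s_0<s<K_0\log\ell$.** Keep only $m'=\lfloor\sqrt{ks_0}\rfloor$ measurements of each sample. Then $4\le m'\le m$, and $s'=m'^2/k$ satisfies
$$\frac{s}{4K_0}\le s'\le s_0.$$
Apply (12) with $s'$ in place of $s$. This gives $n^*(t)\le CN(c/(4K_0))$. ∎

### D. Proof of Theorem 1: lower bound

We construct three families of configurations. Each starts from a fixed base configuration and modifies it according to independent uniform choices $\Theta_1,\dots,\Theta_T$, called *blocks*. Different blocks act on disjoint sets of indices.

In each family, at most $k/4$ elements of each base support are ever moved. The identity permutation therefore attains the distance between any two members.

Suppose that every option of a block has divergence at most $\kappa$ from leaving that block unmodified, whatever the other blocks do. By independence of the blocks,
$$I(\Theta;\text{data})\le\sum_{i=1}^TI(\Theta_i;\text{data}\mid\Theta_{-i})\le nT\kappa.\tag{13}$$
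If an estimate is within distance $t$ of the truth, the nearest member of the family is within $2t$. Let $B$ be the largest number of members in a ball of radius $2t$, and put $\mathcal R=\log(|\mathcal F|/B)$. If $\mathcal R\ge4\log2$, then Lemma 1(c) and (13) show that success probability $3/4$ requires
$$nT\kappa\ge\mathcal R/2.\tag{14}$$

**Family 1: replacements.** Let $T=8(t+1)$. Choose $T$ elements of $U$, at most $k/4$ from each support. Give each of them its own pool of $Q=\lfloor(d-k\ell)/T\rfloor$ indices outside $U$. A block replaces its element by a member of its pool.

Members that differ in $i$ blocks are at distance at least $i$. Hence $B\le2^TQ^{2t}\le2^TQ^{T/4}$. For small $c_0$, we have $Q\ge16$ and $\log Q\ge\frac12\log\frac d{t+1}$. Thus $\mathcal R\ge\frac T2\log Q$, and (14) with Lemma 5 gives
$$n^*(t)\ge\frac c{\kappa_0}\log\frac d{t+1}.\tag{15}$$

**Family 2: single exchanges.** Form $\lfloor\ell/2\rfloor$ disjoint pairs of supports. For each pair, fix $\lfloor k/4\rfloor$ exchanges on disjoint indices. This gives at least $k\ell/15$ exchanges.

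Form $T=8(t+1)$ disjoint pools of these exchanges, each of the same size $Q\ge k\ell/(240(t+1))$. A block performs one exchange from its pool. The same count as for Family 1 gives
$$n^*(t)\ge\frac c{\kappa_1}\log\frac{k\ell}{t+1}.\tag{16}$$

**Family 3: matchings.** Let $p=\lfloor\ell/2\rfloor$ and $T=\lfloor k/4\rfloor$, and suppose $\log p\ge4\log(2e)$. Each block owns one element of each support. It chooses a permutation $\pi$ of $[p]$ and, for every $h\le p$, exchanges its elements of supports $h$ and $p+\pi(h)$. Lemma 5 allows $\kappa=p\kappa_1$.

The distance between two members is at least the total number of positions at which their permutations differ. Since $2t\le Tp/4$,
$$|\mathcal F|\ge(p/e)^{Tp},\qquad B\le2^{Tp}p^{Tp/4},\qquad \mathcal R\ge\frac{Tp}2\log p .$$
Inequality (14) now gives
$$n^*(t)\ge\frac c{\kappa_1}\log\ell.\tag{17}$$
For the remaining bounded values of $\ell$, inequality (17) follows from (16).

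Together, (16) and (17) give $n^*(t)\ge c\Lambda'/\kappa_1$. Let $\beta=C_2+1$. Since $e^{-s}\le\min\{1,1/s\}$,
$$\min\Big\{\frac1{\kappa_0},\frac1{\kappa_1}\Big\}\ge c\,\frac{k\ell}s\big(1+\ell e^{-\beta s}\big),\qquad \frac1{\kappa_1}\ge c\,\frac{k\ell}s\cdot\frac{\ell e^{-\beta s}}s .$$
Finally, $\Lambda\le\log\frac d{t+1}+\Lambda'$. Combining these inequalities with (15) yields $n^*(t)\ge cN(\beta)$. ∎

### E. Proof of Theorem 2

Since $b\asymp m^2/k^2$, we have $\mu\asymp s/\ell$ and
$$n_2\asymp\frac{k^3\ell^3}{m^4}+\frac{k^2\ell^2}{m^2}.$$
The bound on the number of samples follows because $k\ell\le d$. Each step clearly runs in polynomial time.

*Step 1.* By Lemma 6, $\zeta_j$ has variance at most $C$. Its mean is $(m-1)/(k\ell)$ for $j\in U$ and zero otherwise. By Chebyshev's inequality, each batch decides correctly about $j$ with probability at least $0.8$. A Chernoff bound and a union bound show that the kept set is $U$ with probability at least $0.95$.

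*Step 2.* Restrict $\zeta$ to $U$, and let $P=k^{-1}\sum_h\mathbf 1_{S_h}\mathbf 1_{S_h}^T$. This is a projection of rank $\ell$. Lemma 6 gives
$$\mathbb EZ+(\mu/k)I=\mu P.$$
For $\|v\|\le1$ we have $\sum_h\langle v,\mathbf 1_{S_h}\rangle^2\le k$. Apply Cauchy–Schwarz and Lemma 6 conditionally on each label, and then average over the labels. This gives
$$\mathbb E\,\zeta_j^2\langle v,\zeta\rangle^2\le C\Big(1+\frac s\ell\Big),\qquad\mathbb E\,\|\zeta\|^2\langle v,\zeta\rangle^2\le C\sigma^2.\tag{18}$$

We have $\|Z\|\le\|\zeta\|^2$ and
$$\|Zv\|^2\le2\|\zeta\|^2\langle v,\zeta\rangle^2+2\sum_jv_j^2\zeta_j^4,$$
so $\|\mathbb EZ^2\|\le C\sigma^2$. The truncation changes $\mathbb E\,v^TZv$ by at most
$$\frac1\tau\,\mathbb E\,\|\zeta\|^2\Big(\langle v,\zeta\rangle^2+\sum_jv_j^2\zeta_j^2\Big)\le\frac{C\sigma^2}\tau .$$
Lemma 1(d) and the choice of $\tau$ now give
$$\mathbb E\|M-\mu P\|\le C\sigma\sqrt{\frac{\log k\ell}{n_3}}\le\frac\mu{200},$$
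provided the constant in $n_2$ is large. With probability at least $0.95$, we therefore have $\|M-\mu P\|\le\mu/10$. On this event, Lemma 1(f) gives $\|\widehat P-P\|\le1/9$.

*Step 3.* Condition on such a $\widehat P$. For $j\in S_h$, the mean of $\widehat PM'e_j$ is $(\mu/k)\widehat P\mathbf 1_{S_h}$. These means coincide within a support. For different supports, they are at distance at least
$$\frac\mu k\cdot\frac89\sqrt{2k}\ge\frac{1.25\,\mu}{\sqrt k}.$$

Let $v_1,\dots,v_\ell$ be an orthonormal basis of the range of $\widehat P$. Let $v_i^{(j)}$ be $v_i$ with its $j$th entry set to zero. By (18),
$$\mathbb E\|\widehat PZe_j\|^2=\sum_{i=1}^\ell\mathbb E\,\zeta_j^2\langle v_i^{(j)},\zeta\rangle^2\le C(\ell+s)=\frac{C\sigma^2}k .$$
The mean squared deviation of $\widehat PM'e_j$ from its mean is thus at most $C\sigma^2/(kn_2)\le\mu^2/(200k)$. By Chebyshev's inequality, the deviation exceeds $0.3\mu/\sqrt k$ with probability less than $0.1$.

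Each batch therefore classifies a given pair correctly with probability at least $0.8$. The majority votes are correct for all pairs with probability at least $0.95$. The three failure probabilities sum to less than $1/4$. ∎

## VII. Conclusions

We have determined the sample complexity of multiple support recovery in the Gaussian model up to constant factors. This holds for all $4\le m\le k/2$ when the number of supports is bounded, and outside the window $k\ll m^2\ll k\log\ell$ when it grows. With few measurements per sample, the dependence on the sparsity is cubic, strictly between the previously known quadratic and quartic bounds.

Two finer questions remain for growing $\ell$. One is the exact exponent inside the window. The other is whether polynomial-time methods can attain the optimal dependence on $\ell$, since for $m^2\le k$ Algorithm 1 may use a factor $\ell$ more samples than estimator (3).

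## References

[1] L. Ramesh, C. R. Murthy, and H. Tyagi. Multiple support recovery using very few measurements per sample. *IEEE Trans. Signal Process.*, 70, 2022. arXiv:2105.09855.

[2] L. Ramesh, C. R. Murthy, and H. Tyagi. Sample-measurement tradeoff in support recovery under a subgaussian prior. *IEEE Trans. Inform. Theory*, 67, 2021. arXiv:1912.11247.

[3] A. Krishnamurthy, A. Mazumdar, A. McGregor, and S. Pal. Sample complexity of learning mixtures of sparse linear regressions. *NeurIPS*, 2019.

[4] X. Li and A. Mazumdar. Efficient support recovery of mixtures of sparse linear classifiers with fewer measurements. arXiv:2609.32176, 2026.

[5] M. Azizyan, A. Singh, and L. Wasserman. Minimax theory for high-dimensional Gaussian mixtures with sparse mean separation. *NeurIPS*, 2013.

[6] J. Banks, C. Moore, R. Vershynin, N. Verzelen, and J. Xu. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. *IEEE Trans. Inform. Theory*, 64, 2018.

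[7] W. Zhou, S. Jalali, and A. Maleki. Compressed sensing in the presence of speckle noise. arXiv:2108.00329, 2021.

[8] L. Le Cam. Convergence of estimates under dimensionality restrictions. *Ann. Statist.*, 1, 1973.

[9] S. Minsker. Sub-Gaussian estimators of the mean of a random matrix with heavy-tailed entries. *Ann. Statist.*, 46, 2018.

[10] F. McSherry. Spectral partitioning of random graphs. *FOCS*, 2001.

[11] V. Vu. A simple SVD algorithm for finding hidden partitions. *Combin. Probab. Comput.*, 27, 2018.

[12] K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, vol. 1, 2001.

[13] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

[14] J. C. Duchi and M. J. Wainwright. Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669, 2013.

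[15] J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.*, 8, 2015.

[16] E. Rio. Moment inequalities for sums of dependent random variables under projective conditions. *J. Theoret. Probab.*, 22, 2009.

[17] C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.*, 7, 1970.
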